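\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{f}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Unif}{Unif}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\lev}{lev}

\begin{document}

\title[Sharp embedding theorems for NA monoids]{Sharp embedding theorems for non-archimedean topological monoids}
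\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it 2020 AMS classification:} 54H15, 22A15, 54D35, 03E15}

\begin{abstract}
Megrelishvili and Shlossberg characterized left and right non-archimedean (NA) monoids by embeddings into monoids of self-maps of Stone spaces, NA uniform spaces, ultra-metric spaces, Boolean rings and compact abelian groups. For each of these kinds of objects and every infinite cardinal $\kappa$, we determine exactly which objects represent all NA monoids of the appropriate side and of weight at most $\kappa$. For monoids which are NA on both sides, we prove that there is no universal Polish monoid and no universal monoid of any given infinite weight. We also obtain a van Dantzig theorem for locally compact monoids, and show that no Borel condition detects the NA property, even among countable commutative Polish monoids.
\end{abstract}

\maketitle
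\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Non-archimedean (NA) groups are the topological groups with arbitrarily small open subgroups. Megrelishvili and Shlossberg \cite{MS} carried this notion over to monoids. They call a topological monoid $S$ \emph{l-NA} if $S$, as a left $S$-space, embeds into a Stone space on which $S$ acts continuously. The right action gives the \emph{r-NA} monoids, and \emph{lr-NA} means that both properties hold. If arbitrary compact spaces are allowed in place of Stone spaces, one gets the \emph{l-compactifiable} and \emph{r-compactifiable} monoids of \cite{Me}. We call a monoid with both of the latter properties \emph{lr-compactifiable}.

The main result of \cite{MS}, Theorem 1.1 there, is a list of properties equivalent to l-NA. Among them are the existence of an embedding of $S$ into $C(Y,Y)$ for a Stone space $Y$, into $\Unif(Y,Y)$ for an NA uniform space $Y$, or into $\End(K)$ for a compact abelian group $K$. Others ask for an embedding of $S^{op}$ into $\End_R(B)$ for a Boolean ring $B$, or into the monoid $\Theta(M,d)$ of $1$-Lipschitz self-maps of an ultra-metric space. In that theorem $Y$, $K$, $B$ and $M$ are built from $S$. Two fixed targets are given in \cite[Theorem 1.2]{MS}: the monoid $\kappa^\kappa$ and, for countable weight, $C(2^\omega,2^\omega)$. Earlier descriptions of submonoids of $\N^\N$ are due to Bodirsky and Schneider \cite{BS} and to Elliott et al.\ \cite[Theorem 5.5]{Elliott}.

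Our first result is the sharp form of these embedding theorems. It identifies the objects which serve for all $S$ at once. Let $\cL_\kappa$ (resp., $\cR_\kappa$) be the class of l-NA (resp., r-NA) monoids of weight at most $\kappa$. A topological monoid $U$ is \emph{universal} for a class if every member of the class embeds into $U$ as a topological submonoid. It is \emph{weakly universal} if every member embeds as a topological subsemigroup, so that the identity need not be preserved. No bound on the weight of $U$ is imposed. The following theorem is proved in Section \ref{s:targets}.

\begin{thm}\label{t:A}
Let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item Let $Y$ be an NA uniform space. Then $\Unif(Y,Y)$ is weakly universal for $\cL_\kappa$ if and only if $Y$ contains a topological copy of $2^\kappa$. This applies, in particular, to $C(Y,Y)$ for every Stone space $Y$.

\item Let $Y$ be a retract of $2^\kappa$. Then $C(Y,Y)$ is universal for $\cL_\kappa$ if and only if $Y$ contains a clopen copy of $2^\kappa$. In particular, for a metrizable Stone space $Y$, the monoid $C(Y,Y)$ is universal for $\cL_\omega$ if and only if the isolated points are not dense in $Y$.

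\item Let $(M,d)$ be an ultra-metric space. Then $\Theta(M,d)$ is weakly universal for $\cR_\kappa$ if and only if $M$ contains an equilateral set of cardinality $\kappa$. It is universal for $\cR_\kappa$ if and only if some orbit of $\Iso(M,d)$ contains such a set.

\item Let $K$ be a compact abelian group. Then $\End(K)$ is universal (equivalently, weakly universal) for $\cL_\kappa$ if and only if $K\cong L^\kappa\times K'$ for some compact abelian groups $L\ne0$ and $K'$.

\item Let $V$ be a complete ultra-normed space over an NA valued field. Then the monoid $\Theta_{lin}(V)$ of nonexpansive linear operators is universal (equivalently, weakly universal) for $\cR_\kappa$ if and only if $V$ is linearly isometric to $c_0(\kappa,W)\times V'$, with the maximum norm, for some complete ultra-normed spaces $W\neq0$ and $V'$.
\end{enumerate}
\end{thm}

All the target monoids here are NA on the appropriate side \cite{MS}. So each admissible target, on its own, characterizes $\cL_\kappa$ or $\cR_\kappa$ among the monoids of weight at most $\kappa$. The sufficiency of the conditions comes from familiar constructions; the main point is their necessity.

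No universal object is given in \cite{MS} for the third class, the lr-NA monoids. One might expect one, since universal Polish objects exist for l-NA and for r-NA monoids, for NA groups \cite{MeSc}, for l-compactifiable monoids \cite{Me} and for Polish groups \cite{Usp}. In Section \ref{s:two} we show that there is none, even if the target is only lr-compactifiable and the maps are not required to be embeddings. Say that $U$ \emph{receives} $S$ if there is a continuous injective semigroup homomorphism $S\to U$.

\begin{thm}\label{t:B}
(No universal lr-NA monoids)
\begin{enumerate}
\item No Polish lr-compactifiable monoid receives all Polish lr-NA monoids.
\item For every infinite cardinal $\kappa$ there is a family of $2^{2^\kappa}$ lr-NA monoids of weight at most $\kappa$ such that every lr-compactifiable monoid of weight at most $\kappa$ receives at most $2^\kappa$ of them.
\end{enumerate}
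\end{thm}

In Section \ref{s:criteria} we ask how far the conditions of \cite[Theorem 1.1]{MS} can be weakened or simplified. Small open submonoids do not suffice \cite[Remark 5.8]{MS}. Bardyla, Elliott, Mitchell and P\'eresse \cite{Bard} found simpler criteria for several classes of semigroups, including the compact ones. They also constructed countable Polish semigroups which do not embed into $\N^\N$.

\begin{thm}\label{t:C} \
\begin{enumerate}
\item A locally compact monoid is l-NA if and only if it is totally disconnected and l-compactifiable.
\item For an arbitrary compact group $K$, the monoid $\End(K)$ is l-NA if and only if the identity component of $K$ is central.
\item In the space of codes of countable metrizable monoids, the l-NA monoids form a complete analytic set. No Borel condition is equivalent to l-NA even for countable commutative Polish monoids. The same holds for r-NA, that is, for embeddability into $\N^\N$.
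\end{enumerate}
\end{thm}

Two points remain open. For Stone spaces which are not retracts of $2^\kappa$, and for general NA uniform spaces, we characterize only weak universality (see Remark \ref{r:hyp}). The other point is Question \ref{q:open}.

\section{Preliminaries}

Spaces are Tychonoff, uniformities are Hausdorff, $\N=\{0,1,\dots\}$, and $\overline{\N}=\N\cup\{\infty\}$ is the one-point compactification. A uniformity is NA if it has a base of equivalence relations. The monoids $\Unif(Y,Y)$, $C(Y,Y)$ and $\End(K)$ carry the topology of uniform convergence. The monoids $\kappa^\kappa$, $\Theta(M,d)$, $\Theta_{lin}(V)$ and the endomorphism monoids of discrete structures carry the pointwise topology. A subset of a metric space is \emph{equilateral} if all distances between its distinct points are equal. By $c_0(\kappa,W)$ we mean the space, with the supremum norm, of those $(w_\alpha)\in W^\kappa$ for which $\{\alpha:\|w_\alpha\|>\eps\}$ is finite for every $\eps>0$.

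A pseudometric $\rho$ on a monoid is \emph{right nonexpansive} if $\rho(xs,ys)\le\rho(x,y)$ for all $x,y,s$. A \emph{right congruence} is an equivalence relation preserved by all right translations. It is \emph{open} if its classes are open. The left versions are symmetric, and the next fact has a mirror image obtained by passing to $S^{op}$.

\begin{f}\label{f:basic}
Let $S$ be a topological monoid.
\begin{enumerate}
\item {\rm(\cite{Me}, \cite[Fact 3.9]{MS})} $S$ is l-compactifiable if and only if its topology is generated by a family of right nonexpansive pseudometrics.
\item {\rm(\cite[Theorem 1.1 and Proposition 5.15]{MS})} $S$ is l-NA if and only if the classes of open right congruences form a base of its topology.
\end{enumerate}
\end{f}

In (1) we always take the family to be closed under finite maxima, so that its balls form a base.

\begin{f}\label{f:univ} {\rm\cite[Theorem 1.2]{MS}}
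The monoid $\kappa^\kappa$ belongs to $\cR_\kappa$ and is universal for this class. Hence $(\kappa^\kappa)^{op}$ belongs to $\cL_\kappa$ and is universal for it.
\end{f}

\begin{f}\label{f:dual} {\rm(\cite[Corollary 25.2]{Str}, \cite[Theorem 5.4]{MS})}
If $K$ is a compact abelian group with dual $K^*$, then $\End(K)$ and $\End(K^*)$ are anti-isomorphic topological monoids. So are $C(Y,Y)$ and the monoid $\End_R(B)$ of unital ring endomorphisms, where $Y$ is a Stone space and $B$ is its ring of clopen sets.
\end{f}

\begin{f}\label{f:Sh} {\rm(Brouwer for $\kappa=\omega$; Shchepin \cite{Sh} in general, see also \cite{Ko})}
A retract of $2^\kappa$ in which every point has character $\kappa$ is homeomorphic to $2^\kappa$.
\end{f}

A \emph{tree} is a subset of $\N^{<\omega}$ closed under initial segments. The trees form a closed subspace of $2^{\N^{<\omega}}$. A \emph{branch} of a tree is an element of $\N^\N$ all of whose initial segments belong to the tree.

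\begin{f}\label{f:dst} \
\begin{enumerate}
\item {\rm\cite[Theorem 27.1]{Ke}} The set of trees having a branch is complete analytic. In particular, its complement is not analytic.
\item {\rm(Kuratowski, \cite[Theorem 3.8]{Ke})} A continuous map from a subspace $Q$ of a metrizable space into a Polish space extends continuously to a $G_\delta$ set containing $Q$.
\end{enumerate}
\end{f}

\section{Universal targets for one-sided NA monoids}\label{s:targets}

By Fact \ref{f:univ}, we have to decide when a given monoid contains $\kappa^\kappa$ or its opposite. All the necessity proofs use the same few elements of $\kappa^\kappa$.

Choose injections $\iota_\alpha\colon\kappa\to\kappa$, $\alpha<\kappa$, whose images partition $\kappa$. Let $\theta$ be the constant map with value $0$. For $A\subset\kappa$ define $\pi_A\in\kappa^\kappa$ by
\begin{equation}\label{e:pi}
\pi_A\iota_\alpha=\begin{cases}\id,&\alpha\in A,\\ \theta,&\alpha\notin A,\end{cases}
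\end{equation}
and write $\pi_\alpha:=\pi_{\{\alpha\}}$. The map $2^\kappa\to\kappa^\kappa$, $A\mapsto\pi_A$, is continuous. In particular, $\pi_\alpha\to\pi_\emptyset=\theta$ along the cofinite filter on $\kappa$.

\subsection{Uniform spaces and Stone spaces}

Assign to $f\in\kappa^\kappa$ the self-map $x\mapsto x\circ f$ of $2^\kappa$. Two maps $f,g$ agree on a finite set $F$ exactly when $x\circ f$ and $x\circ g$ agree on $F$ for every $x$. So this is an embedding of $(\kappa^\kappa)^{op}$, and $C(2^\kappa,2^\kappa)$ is universal for $\cL_\kappa$.

\begin{proof}[Proof of Theorem \ref{t:A}(1)]
Suppose that $2^\kappa\subset Y$. Each coordinate function on this compact subspace is uniformly continuous. Hence it is constant on the traces of the classes of some equivalence relation belonging to the uniformity of $Y$. Extend it to a function $Y\to\{0,1\}$ which is constant on these classes. Together, the extensions form a uniformly continuous retraction $r\colon Y\to2^\kappa$. The map $\varphi\mapsto\varphi\circ r$ embeds $C(2^\kappa,2^\kappa)$ into $\Unif(Y,Y)$ as a topological subsemigroup.

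Conversely, let $h\colon(\kappa^\kappa)^{op}\to\Unif(Y,Y)$ be an embedding of topological semigroups. Write $y\cdot f:=h(f)(y)$, so that $(y\cdot f)\cdot g=y\cdot(fg)$. Choose $y$ with $y\cdot\id\ne y\cdot\theta$. By \eqref{e:pi},
$$
A=\{\alpha<\kappa:\ (y\cdot\pi_A)\cdot\iota_\alpha=y\cdot\id\}\qquad\text{for all }A\subset\kappa.
$$
Thus the continuous map $2^\kappa\to Y$, $A\mapsto y\cdot\pi_A$, is injective. By compactness it is an embedding.
\end{proof}

\begin{lem}\label{l:char}
Let $Y$ be a Stone space such that $C(Y,Y)$ is universal for $\cL_\kappa$. Then $Y$ has a nonempty open subset all of whose points have character at least $\kappa$.
\end{lem}

\begin{proof}
We keep the notation of the previous proof. Now $y\cdot\id=y$ for all $y$. The set $O:=\{y:y\cdot\theta\neq y\}$ is open and nonempty.

Let $y\in Y$ have a local base of cardinality less than $\kappa$. The map $f\mapsto y\cdot f$ is continuous at $\id$. So for each member $N$ of the base there is a finite set $F_N\subset\kappa$ such that $y\cdot f\in N$ whenever $f$ fixes $F_N$ pointwise. The union $F$ of these sets has cardinality less than $\kappa$, and $y\cdot f=y$ whenever $f$ fixes $F$ pointwise.

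Choose $\alpha$ with $\iota_\alpha(\kappa)\cap F=\emptyset$. There are $f,g\in\kappa^\kappa$, both fixing $F$ pointwise, with $f\iota_\alpha=\id$ and $g\iota_\alpha=\theta$. Then
$$
y=(y\cdot f)\cdot\iota_\alpha=y\cdot\iota_\alpha=(y\cdot g)\cdot\iota_\alpha=y\cdot\theta.
$$
Hence $y\notin O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}(2)]
If $2^\kappa$ is clopen in $Y$, extension by the identity embeds $C(2^\kappa,2^\kappa)$ into $C(Y,Y)$ as a topological submonoid. Conversely, take a nonempty clopen subset of the open set given by Lemma \ref{l:char}. It is a retract of $Y$, hence of $2^\kappa$, and its points have character exactly $\kappa$. By Fact \ref{f:Sh} it is homeomorphic to $2^\kappa$.

Every nonempty metrizable Stone space is a retract of $2^\omega$ \cite[Proposition 2.8]{Ke}. By Brouwer's theorem, it has a clopen copy of $2^\omega$ exactly when its isolated points are not dense. This gives the last assertion.
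\end{proof}

Stone duality (Fact \ref{f:dual}) translates these results as follows.

\begin{cor}
Let $B$ be a unital Boolean ring. Then $\End_R(B)$ is weakly universal for $\cR_\kappa$ if and only if the free unital Boolean ring on $\kappa$ generators is a quotient of $B$. If $B$ is countable, then $\End_R(B)$ is universal for $\cR_\omega$ if and only if $B$ is not atomic.
\end{cor}

\begin{remark}\label{r:hyp}
The hypothesis on $Y$ in Theorem \ref{t:A}(2) cannot simply be dropped. Let $Z$ be the countable power of the one-point compactification of a discrete space of size $\aleph_1$, and let $Y:=2^\kappa\times Z$. Then $C(Y,Y)$ contains $C(2^\kappa,2^\kappa)$ as a topological submonoid. But $Y$ has no open copy of $2^\kappa$, since no nonempty open subset of $Y$ satisfies the countable chain condition.
\end{remark}

\subsection{Ultra-metric spaces}

\begin{proof}[Proof of Theorem \ref{t:A}(3)]
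Let $h\colon\kappa^\kappa\to\Theta(M,d)$ be an injective semigroup homomorphism. Choose $x$ with $h(\id)x\neq h(\theta)x$ and put $x_\alpha:=h(\iota_\alpha)x$. For $\alpha\ne\beta$ the map $h(\pi_\alpha)$ sends $x_\alpha$ to $h(\id)x$ and $x_\beta$ to $h(\theta)x$. So the points $x_\alpha$ are distinct.

Each permutation $\tau$ of $\kappa$ determines a permutation $\widehat\tau$ of $\kappa$ by $\widehat\tau\iota_\alpha=\iota_{\tau(\alpha)}$, and then $h(\widehat\tau)x_\alpha=x_{\tau(\alpha)}$. Hence $d(x_{\tau(\alpha)},x_{\tau(\beta)})\le d(x_\alpha,x_\beta)$ for all $\tau,\alpha,\beta$, which shows that $\{x_\alpha:\alpha<\kappa\}$ is equilateral. If $h$ preserves the identity, each $h(\widehat\tau)$ is invertible in $\Theta(M,d)$ and is therefore an isometry. In that case the points $x_\alpha$ lie in one orbit of $\Iso(M,d)$.

Conversely, let the points $x_\alpha$, $\alpha<\kappa$, be at mutual distance $r>0$. Let $B_\alpha$ be the open ball of radius $r$ about $x_\alpha$, and let $B$ be the union of these balls. Points of different balls $B_\alpha$ are at distance $r$. For $f\in\kappa^\kappa$, let $h(f)$ send $B_\alpha$ to $x_{f(\alpha)}$ and $M\setminus B$ to $x_{f(0)}$. This map is constant on every open ball of radius $r$ and its image has diameter at most $r$. So it is $1$-Lipschitz.

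If there are isometries $g_\alpha$ of $M$ with $g_\alpha x_0=x_\alpha$, define $h(f)$ instead as $g_{f(\alpha)}g_\alpha^{-1}$ on $B_\alpha$ and as the identity on $M\setminus B$. It maps $B_\alpha$ isometrically onto $B_{f(\alpha)}$. By the ultra-metric inequality, a point outside $B$ is equidistant from all points of $B$. So $h(f)$ is again $1$-Lipschitz, and now $h(\id)=\id_M$.

In both cases $h$ is a homomorphism, $h(f)x_\alpha=x_{f(\alpha)}$, and for fixed $y\in M$ the point $h(f)y$ depends on at most one value of $f$. Therefore $h$ is a topological embedding.
\end{proof}

\subsection{Compact abelian groups and ultra-normed spaces}

\begin{proof}[Proof of Theorem \ref{t:A}(4) and (5)]
We treat both cases together. In case (4), let $V:=K^*$ with $\|v\|=1$ for all $v\neq0$, and read ``linear'' as ``additive''. Then $\Theta_{lin}(V)=\End(V)$, and $c_0(\kappa,W)$ is the direct sum of $\kappa$ copies of $W$, whose dual is $(W^*)^\kappa$. By Fact \ref{f:dual}, assertion (4) becomes assertion (5) for this $V$. In both cases every family in $c_0(\kappa,V)$ is unconditionally summable, and the norm of its sum is at most the norm of the family.

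Suppose that $V=c_0(\kappa,W)\times V'$ with $W\neq0$. Let $f\in\kappa^\kappa$ act as the identity on $V'$ and on $c_0(\kappa,W)$ by
$$
(fw)_\beta:=\sum_{\alpha\in f^{-1}(\beta)}w_\alpha .
$$
This defines a monoid homomorphism $\kappa^\kappa\to\Theta_{lin}(V)$. If $f$ and $g$ agree on the finite set $\{\alpha:\|w_\alpha\|>\eps\}$, then $\|fw-gw\|\le\eps$. If $w\neq 0$ is supported at $\alpha$ and $f(\alpha)\neq g(\alpha)$, then $\|fw-gw\|=\|w\|$. So the homomorphism is a topological embedding.

Conversely, let $h\colon\kappa^\kappa\to\Theta_{lin}(V)$ be an embedding of topological semigroups. The operator $E:=h(\id)-h(\theta)$ is nonzero, and it is nonexpansive by the ultra-metric inequality. We have
\begin{equation}\label{e:E}
Eh(\id)=E,\qquad Eh(\theta)=0,\qquad E^2=E.
\end{equation}
Thus $W:=E(V)$ is closed and nonzero. Define
\begin{align*}
J&\colon c_0(\kappa,W)\to V, & J(w)&:=\sum_{\alpha<\kappa}h(\iota_\alpha)w_\alpha,\\
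P&\colon V\to c_0(\kappa,W), & P(v)&:=\big(Eh(\pi_\alpha)v\big)_{\alpha<\kappa}.
\end{align*}
The map $P$ does take values in $c_0(\kappa,W)$, because $Eh(\pi_\alpha)v\to Eh(\theta)v=0$ along the cofinite filter. Both maps are linear and nonexpansive. By \eqref{e:pi} and \eqref{e:E},
$$
(PJw)_\alpha=\sum_{\beta<\kappa}Eh(\pi_\alpha\iota_\beta)w_\beta=Ew_\alpha=w_\alpha .
$$
So $v\mapsto(Pv,\,v-JPv)$ is a linear bijection of $V$ onto $c_0(\kappa,W)\times\ker P$. It is an isometry, since
\[
\|v\|\le\max\{\|JPv\|,\|v-JPv\|\}\le\max\{\|Pv\|,\|v-JPv\|\}\le\|v\|.\qedhere
\]
\end{proof}

\begin{remark}
Discrete continuous $\kappa^\kappa$-modules correspond to functors on nonempty finite sets; see Di, Li and Liang \cite{DLL}. In that language, $E$ is the usual projection onto the reduced part of a functor. The proof does not use this correspondence.
\end{remark}

\begin{example}
The monoids $\End(\mathbb T^\kappa)$ and $\End((\Z/p\Z)^\kappa)$ are universal for $\cL_\kappa$. The endomorphism monoid of $\prod_n\Z/p^n\Z$ is not even weakly universal for $\cL_\omega$, because the dual is a direct sum of cyclic $p$-groups with finite Ulm invariants. If $Y$ is the ternary Cantor set together with the midpoints of its gaps, then $C(Y,Y)$ is weakly universal for $\cL_\omega$ but not universal.
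\end{example}

\section{Monoids which are NA on both sides}\label{s:two}

\subsection{Sequences which cannot acquire a cluster point}

In an lr-compactifiable monoid, the left and the right nonexpansive pseudometrics define the same topology. So two sequences which approach each other for the first kind of pseudometrics, but stay apart for the second, cannot accumulate. The next lemma expresses this by relations which are preserved by continuous injective homomorphisms.

\begin{lem}\label{l:key}
Let $U$ be an lr-compactifiable monoid. Suppose that $l_n,w_n,r_n$ $(n\in\N)$ and $w_\infty,q,o$ are elements of $U$ such that
\begin{equation}\label{e:key}
w_n\to w_\infty,\qquad l_nw_nr_n=q,\qquad l_nw_\infty r_n=o,\qquad q\neq o.
\end{equation}
Then the sequence $(l_nw_\infty)$ has no cluster point in $U$.
\end{lem}

\begin{proof}
Suppose that a subnet $(l_{n_i}w_\infty)$ converges to $u$. For every continuous left nonexpansive pseudometric $\rho$ we have $\rho(l_nw_n,l_nw_\infty)\le\rho(w_n,w_\infty)\to0$. These pseudometrics generate the topology, so $l_{n_i}w_{n_i}\to u$ as well. Choose a continuous right nonexpansive pseudometric $\rho'$ with $\rho'(q,o)>0$. Then
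$$
\rho'(q,o)\le\rho'(l_{n_i}w_{n_i},\,l_{n_i}w_\infty)\to\rho'(u,u)=0,
$$
a contradiction.
\end{proof}

We now attach these relations to a prescribed sequence.

\begin{defin}\label{d:S}
Let $G$ be an abelian NA group, and let $A,B,C\subset G$ satisfy $A+B\subset C$. Let $z=(z_n)_{n\in\N}$ be a sequence in $C$ with no cluster point in $C$. The space $S(A,B,C,z)$ is the topological sum of the following pieces:
\begin{itemize}
\item copies $\{a_x:x\in A\}$, $\{b_x:x\in B\}$ and $\{c_x:x\in C\}$ of $A$, $B$ and $C$;
\item a copy $\{w_k:k\in\overline\N\}$ of $\overline\N$;
\item a copy $\{v_{k,n}:k\in\overline\N,\ n\in\N\}$ of $\overline\N\times\N$;
\item a discrete set $\{l_n,r_n,u_n:n\in\N\}\cup\{e,q,o\}$.
\end{itemize}
The element $e$ is the identity. We put
\begin{gather*}
a_xb_y=c_{x+y},\qquad l_nw_n=u_n,\qquad l_nw_k=c_{z_n}\ \ (k\neq n),\\
w_kr_n=v_{k,n},\qquad u_nr_n=l_nv_{n,n}=q.
\end{gather*}
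Every other product of two elements different from $e$ equals $o$.
\end{defin}

\begin{prop}\label{p:S}
$S(A,B,C,z)$ is an lr-NA monoid. It satisfies \eqref{e:key}, and $l_nw_\infty=c_{z_n}$ for all $n$.
\end{prop}

\begin{proof}
Let $s_1,s_2,s_3\neq e$. Among the products of two non-identity elements, only the $u_n$ occur as left factors in the displayed formulas, and only the $v_{n,n}$ occur as right factors. So both $(s_1s_2)s_3$ and $s_1(s_2s_3)$ equal $q$ if $(s_1,s_2,s_3)=(l_n,w_n,r_n)$ for some $n$, and both equal $o$ otherwise. This proves associativity and \eqref{e:key}. The equality $l_nw_\infty=c_{z_n}$ is part of the definition. The multiplication is continuous on each product of two pieces, since the points $w_n$ and $v_{n,n}$, $n\in\N$, are isolated.

Fix an open subgroup $H$ of $G$ and $m\in\N$. Consider the following pairs:
\begin{enumerate}
\item[(i)] $(a_x,a_y)$, $(b_x,b_y)$ and $(c_x,c_y)$, whenever they are defined and $x-y\in H$;
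\item[(ii)] $(w_k,w_\infty)$ for $k\ge m$;
\item[(iii)] $(v_{k,n},v_{\infty,n})$ for $k\ge m$ and all $n$;
\item[(iv)] $(v_{k,n},v_{\infty,n})$ for $k>\max\{m,n\}$, and $(u_n,c_{z_n})$ for $n\ge m$.
\end{enumerate}
Let $R_{H,m}$ be the equivalence relation generated by (i), (ii), (iii). Let $L_{H,m}$ be the one generated by (i), (ii), (iv). Both have open classes.

Multiplication by an element $s\neq e$, on either side, turns a pair of type (i) into a pair of type (i) or into $(o,o)$. Right multiplication by $s$ turns a pair of type (ii) into a pair of type (iii) or into $(o,o)$, and a pair of type (iii) into $(o,o)$. Hence $R_{H,m}$ is a right congruence. Left multiplication by $s$ turns a pair $(w_k,w_\infty)$ of type (ii) into a diagonal pair, unless $k\in\N$ and $s=l_k$. In that case we get $(u_k,c_{z_k})$, which is of type (iv). Left multiplication by $s$ turns every pair of type (iv) into $(o,o)$. Hence $L_{H,m}$ is a left congruence.

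As $H$ and $m$ vary, the classes of the relations $R_{H,m}$ form a base. To see the same for $L_{H,m}$, only the points $u_n$ and $c_x$ need attention. The class of $u_n$ is a singleton when $m>n$. Let $x\in C$. Since $x$ is not a cluster point of $z$, for every sufficiently small $H$ there is $m$ such that $z_n\notin x+H$ for all $n\ge m$. The class of $c_x$ is then $\{c_y:y\in C\cap(x+H)\}$. Now apply Fact \ref{f:basic}(2) and its mirror image.
\end{proof}

In both parts of Theorem \ref{t:B} we use the products $a_xb_y=c_{x+y}$ to produce the cluster point forbidden by Lemma \ref{l:key}.

\subsection{Polish monoids}

The Baire category step below is the one familiar from Pettis' theorem \cite[Theorem 9.9]{Ke}.

\begin{proof}[Proof of Theorem \ref{t:B}(1)]
Let $G:=\Z^\N$, and let $Q$ be its countable dense subgroup of finitely supported elements. Write $Q_d$ for $Q$ with the discrete topology. Let $\mathcal D$ be the subset of the Polish space $Q_d^{\N}$ consisting of the sequences with no cluster point in $G$.

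\smallskip
\noindent\emph{Step 1: $\mathcal D$ is not analytic.}
Enumerate $\N^{<\omega}$ without repetitions as $(\sigma_n)$. For $\sigma$ of length $k$ put
$$
\widetilde\sigma:=(\sigma(0)+1,\dots,\sigma(k-1)+1,0,0,\dots)\in Q.
$$
Given a tree $T$, let $z^T_n:=\widetilde{\sigma_n}$ if $\sigma_n\in T$, and $z^T_n:=(n,0,0,\dots)$ otherwise. The map $T\mapsto z^T$ is continuous.

If $\beta$ is a branch of $T$, then $(\beta(i)+1)_{i\in\N}$ is a cluster point of $z^T$. Conversely, let $x$ be a cluster point and let $k\ge1$. The terms $(n,0,0,\dots)$ have distinct first coordinates, so $\widetilde\sigma|_k=x|_k$ for infinitely many $\sigma\in T$. At most one of these $\sigma$ has length less than $k$. Hence $(x(i)-1)_{i<k}\in T$ for every $k$, and $T$ has a branch. Thus $z^T\in\mathcal D$ exactly when $T$ has no branch, and Fact \ref{f:dst}(1) applies.

\smallskip
\noindent\emph{Step 2: an analytic set attached to the target.}
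Let $U$ be a Polish lr-compactifiable monoid. Let $\mathcal E$ be the set of all $z\in Q_d^\N$ for which there exist maps $a,b,c\colon Q\to U$ and elements $l_n,w_n,r_n,w_\infty,q,o$ of $U$ such that:
\begin{itemize}
\item $a$ and $b$ are continuous for the topology induced on $Q$ by $G$;
\item $a(x)b(y)=c(x+y)$ for all $x,y\in Q$;
\item \eqref{e:key} holds, and $l_nw_\infty=c(z_n)$ for all $n$.
\end{itemize}
Since $Q$ is countable, the witnesses range over a countable power of $U$, and all these conditions are Borel. So $\mathcal E$ is analytic.

\smallskip
\noindent\emph{Step 3: $\mathcal E\subset\mathcal D$.}
Let $z\in\mathcal E$, with witnesses as above, and suppose that a subsequence $(z_{n_j})$ converges to $x\in G$. By Fact \ref{f:dst}(2), $a$ and $b$ extend to continuous maps $\bar a\colon A\to U$ and $\bar b\colon B\to U$, where $A,B\supset Q$ are dense $G_\delta$ subsets of $G$. By the Baire theorem $A\cap(x-B)\neq\emptyset$. So $x=s+t$ for some $s\in A$ and $t\in B$. Choose $s_j\in Q$ with $s_j\to s$. Then $t_j:=z_{n_j}-s_j$ lies in $Q$, $t_j\to t$, and
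$$
l_{n_j}w_\infty=c(z_{n_j})=a(s_j)b(t_j)\to\bar a(s)\bar b(t).
$$
This contradicts Lemma \ref{l:key}.

\smallskip
By the three steps there is $z\in\mathcal D\setminus\mathcal E$. The monoid $S(G,G,G,z)$ is Polish, and it is lr-NA by Proposition \ref{p:S}. If $h$ were a continuous injective homomorphism from it to $U$, then the maps $x\mapsto h(a_x)$, $x\mapsto h(b_x)$, $x\mapsto h(c_x)$ and the images of $l_n,w_n,r_n,w_\infty,q,o$ would witness $z\in\mathcal E$. So $U$ does not receive this monoid.
\end{proof}

\subsection{Monoids of a given weight}

\begin{proof}[Proof of Theorem \ref{t:B}(2)]
Let $G:=(\Z/2\Z)^\kappa$ and $C:=G\setminus\{0\}$. For $n\in\N\subset\kappa$ let $z_n$ be the characteristic function of $\{n\}$. Then $z_n\to0$, so $z=(z_n)$ has no cluster point in $C$. Let $D$ and $D'$ consist of the elements of $G$ with finite and cofinite support, respectively. They are disjoint dense sets of cardinality $\kappa$. There are $2^{2^\kappa}$ sets $Z$ with $D\subset Z\subset G\setminus D'$. Each of them satisfies $Z+(G\setminus Z)\subset C$ and gives an lr-NA monoid
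$$
S_Z:=S(Z,\,G\setminus Z,\,C,\,z)
$$
of weight at most $\kappa$.

Let $U$ be lr-compactifiable of weight at most $\kappa$. Suppose that for more than $2^\kappa$ sets $Z$ there is a continuous injective homomorphism $h_Z\colon S_Z\to U$. Since $|U|\le2^\kappa$, there are at most $2^\kappa$ maps from $\{a_s:s\in D\}\cup\{b_t:t\in D'\}$ to $U$. So there are $Z\neq Z'$ such that $h_Z$ and $h_{Z'}$ agree on this set. We may assume that there is $x\in Z\setminus Z'$. Then $a_x\in S_Z$ and $b_x\in S_{Z'}$, and we can form
$$
u:=h_Z(a_x)\,h_{Z'}(b_x)\in U.
$$

Let $O$ be a closed neighborhood of $u$. By continuity there is an open subgroup $H$ of $G$ such that, for all $s\in D\cap(x+H)$ and $t\in D'\cap(x+H)$,
$$
h_Z(c_{s+t})=h_Z(a_s)h_Z(b_t)=h_Z(a_s)h_{Z'}(b_t)\in O.
$$
These sums $s+t$ form a dense subset of $H\setminus\{0\}$. Hence $h_Z(c_y)\in O$ for every $y\in H\setminus\{0\}$, and in particular $h_Z(c_{z_n})\in O$ for all large $n$. Thus $h_Z(l_n)h_Z(w_\infty)=h_Z(c_{z_n})\to u$, contrary to Lemma \ref{l:key}.
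\end{proof}

Up to isomorphism there are at most $2^{2^\kappa}$ topological monoids of weight at most $\kappa$. So universality fails by the largest possible margin.

\begin{cor}
The least cardinality of a family of lr-NA monoids of weight at most $\kappa$ such that every lr-NA monoid of weight at most $\kappa$ embeds into one of them is $2^{2^\kappa}$.
\end{cor}

The two parts of Theorem \ref{t:B} leave a mixed case undecided.

\begin{question}\label{q:open}
Is there a separable metrizable (necessarily non-Polish) lr-NA monoid which contains all Polish lr-NA monoids?
\end{question}

\section{Intrinsic criteria and their limits}\label{s:criteria}

\subsection{Locally compact monoids}

For $A\subset S$ and $s\in S$ put $s^{-1}A:=\{x\in S:sx\in A\}$. The following proposition contains Theorem \ref{t:C}(1). Its proof uses the syntactic right congruence of a clopen set, a standard device for profinite semigroups.

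\begin{prop}\label{p:lc}
For a locally compact monoid $S$ the following conditions are equivalent:
\begin{enumerate}
\item $S$ is l-NA;
\item $S$ is totally disconnected and l-compactifiable;
\item $S$ is totally disconnected, and the map $s\mapsto s^{-1}A$ is locally constant for every compact open $A\subset S$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) $\Rightarrow$ (2) This holds by definition.

(2) $\Rightarrow$ (3) By Fact \ref{f:basic}(1) and the compactness of $A$, there are a continuous right nonexpansive pseudometric $\rho$ and $\eps>0$ such that $\rho(x,y)\ge\eps$ whenever $x\in A$ and $y\notin A$. If $\rho(s,t)<\eps$, then $\rho(sx,tx)<\eps$ for every $x$, so $s^{-1}A=t^{-1}A$.

(3) $\Rightarrow$ (1) Since $(su)^{-1}A=u^{-1}(s^{-1}A)$, the relation $s^{-1}A=t^{-1}A$ is a right congruence. It is open by (3). The class of a point $s\in A$ is contained in $A$, because $e\in s^{-1}A$. Compact open sets form a base of $S$, so Fact \ref{f:basic}(2) applies.
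\end{proof}

Topological groups and compact monoids are always l-compactifiable. So Proposition \ref{p:lc} unifies van Dantzig's theorem \cite[Theorem 7.7]{HR} with the compact case \cite[Theorem 1.5]{Bard}, which rests on Numakura's theorem \cite{Nu}.

\subsection{Endomorphisms of compact groups}

Theorem \ref{t:C}(2) gives the weakest hypothesis which can replace ``abelian'' in \cite[Theorem 1.1(9)]{MS}. For automorphism groups, compare Iwasawa \cite{Iw}.

\begin{proof}[Proof of Theorem \ref{t:C}(2)]
If the identity component $K_0$ is not central, the conjugations by its elements form a connected subset of $\End(K)$ with more than one point. Then $\End(K)$ is not l-NA.

Assume that $K_0$ is central. Every neighborhood of the identity in $K$ contains a closed normal subgroup $N$ such that $H:=K/N$ is a Lie group. Let $p\colon K\to H$ be the quotient map. The relation $p\varphi=p\psi$ is a right congruence on $\End(K)$, and it implies that $\varphi(x)^{-1}\psi(x)\in N$ for all $x$. By Fact \ref{f:basic}(2) it suffices to show that this congruence is open.

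The subgroup $H_0=p(K_0)$ is open and central in $H$. Choose a neighborhood $O\subset H_0$ of the identity containing no nontrivial subgroup. If $\psi$ is close enough to $\varphi$, then $\delta(x):=p(\varphi(x)^{-1}\psi(x))$ lies in $O$ for all $x$. Since its values are central, $\delta$ is a homomorphism. So it is trivial, and $p\varphi=p\psi$.
\end{proof}

\subsection{There is no Borel criterion}

A \emph{code} is a multiplication table on $\N$ together with a sequence of subsets of $\N$ which is a base of a regular $T_1$ topology making the table a topological monoid. These requirements quantify only over natural numbers. So the codes form a Borel subset of $\N^{\N\times\N}\times(2^\N)^\N$.

For codes of topological groups the NA property is Borel: each basic neighborhood of the identity must contain the subgroup generated by another one. For arbitrary codes the l-NA property is analytic, since by Fact \ref{f:basic}(2) it asserts the existence of a sequence of open right congruences whose classes form a base. The same is true of r-NA.

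We fix one countable Polish space $X$ and give it a multiplication depending on a tree. Let $P$ consist of a point $p$ and points $y_{\sigma,j}$, where $\sigma\in\N^{<\omega}$ is nonempty and $0\le j\le|\sigma|^2$. Define levels by
$$
\lev(y_{\sigma,j}):=j/|\sigma|,\qquad\lev(p):=\infty .
$$
Let the distance between distinct $x,y\in P$ be $\max\{2^{-\lev(x)},2^{-\lev(y)}\}$. This is a complete ultra-metric. All points except $p$ are isolated, and the sets $P_m:=\{x:\lev(x)\ge m\}$ form a local base at $p$. Let $X$ be the topological sum of $P$, a copy $\{w_{i,k}:i\in\N,\ k\in\overline\N\}$ of $\N\times\overline\N$, and the discrete set
$$
\{l_{\sigma,j}:\sigma\neq\emptyset,\ 0\le j<|\sigma|^2\}\cup\{e,o\}.
$$

Let $T$ be a tree. Call a nonempty $\sigma\in\N^{<\omega}$ \emph{bad} if there is no $\tau\in T$ with $|\tau|=|\sigma|$ and $\tau\le\sigma$ coordinatewise. For bad $\sigma$, for $j<|\sigma|^2$ and for $i:=j\bmod|\sigma|$ put
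$$
l_{\sigma,j}w_{i,k}=w_{i,k}l_{\sigma,j}:=
\begin{cases}y_{\sigma,j+1},&k=\sigma(i),\\ y_{\sigma,j},&k\neq\sigma(i).\end{cases}
$$
Let $e$ be the identity, and let all remaining products equal $o$. This operation is commutative and continuous. It is associative because every product of three non-identity elements is $o$. Denote the resulting Polish monoid by $S_T$.

\begin{prop}\label{p:tree}
If $T$ has a branch, then $S_T$ is lr-NA. Otherwise $S_T$ is neither l-compactifiable nor r-compactifiable.
\end{prop}

\begin{proof}
Let $\beta$ be a branch of $T$. For $f\in\N^\N$ with $f\ge\beta$ and for $m\ge1$, consider the equivalence relation on $S_T$ generated by:
\begin{itemize}
\item the pairs $(w_{i,k},w_{i,\infty})$ with $k\ge f(i)$;
\item the \emph{links} $(y_{\sigma,j},y_{\sigma,j+1})$, where $\sigma$ is bad and $\sigma(i)\ge f(i)$ for $i=j\bmod|\sigma|$;
\item all pairs of points of $P_m$.
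\end{itemize}
Its classes are open. Multiplication by a non-identity element sends a pair of the first kind to a link or to a diagonal pair, and it sends the other pairs to $(o,o)$. So the relation is a congruence.

We claim that the classes of these congruences form a base. This is clear at the points outside $P$. The class of $y_{\sigma,j}$ is a singleton if $m>|\sigma|$ and $f(i)>\sigma(i)$ for all $i<|\sigma|$. It remains to consider $p$. If $\sigma$ is bad, then $\sigma(i)<\beta(i)\le f(i)$ for some $i<|\sigma|$. So among any $|\sigma|$ consecutive pairs $(y_{\sigma,j},y_{\sigma,j+1})$ at least one is not a link. Hence the levels of two points joined by a chain of links differ by less than $1$, and the class of $p$ is contained in $P_{m-1}$. This proves the claim, and $S_T$ is lr-NA.

Now suppose that $T$ has no branch. Let $\rho$ be a continuous nonexpansive pseudometric on the commutative monoid $S_T$, and let $\eps>0$. Choose $m\ge1$ with $\rho(p,x)<\eps$ for all $x\in P_m$. Then choose $f\in\N^\N$ with
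$$
\rho(w_{i,f(i)},w_{i,\infty})<\frac{\eps}{m2^{i+1}}\qquad\text{for all }i.
$$
By K\"onig's lemma, the tree $\{\tau\in T:\tau(i)\le f(i)\text{ for all }i<|\tau|\}$ is finite. So $\sigma:=f|_n$ is bad for some $n\ge m$. Multiplying by $l_{\sigma,j}$ gives
$$
\rho(y_{\sigma,j},y_{\sigma,j+1})\le\rho(w_{i,\infty},w_{i,f(i)}),\qquad i=j\bmod n.
$$
Summing over $j<mn$, we obtain $\rho(y_{\sigma,0},y_{\sigma,mn})<\eps$. Since $y_{\sigma,mn}\in P_m$, it follows that $\rho(p,y_{\sigma,0})<2\eps$, although $y_{\sigma,0}\notin P_1$. Thus no $\rho$-ball about $p$ is contained in the neighborhood $P_1$. By Fact \ref{f:basic}(1), $S_T$ is not compactifiable on either side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:C}(3)]
Fix a bijection of $X$ with $\N$ and a countable base of $X$. Whether a given $\sigma$ is bad depends on the membership in $T$ of only finitely many sequences. So the code of $S_T$ depends continuously on $T$. By Proposition \ref{p:tree}, the map $T\mapsto S_T$ reduces the set of trees having a branch both to the set of l-NA codes and to the set of r-NA codes. By Fact \ref{f:dst}(1), these analytic sets are complete. Every $S_T$ is countable, commutative and Polish. So a Borel criterion valid for such monoids would make the set of trees having a branch Borel, which it is not.
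\end{proof}

\end{document}
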